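\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the exact Weyl formula for the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur recently proved that the Dirichlet Laplacian on a disk $D_R$ has exactly
$$\frac{|D_R|}{4\pi}\lambda-\sum_{m=1}^\infty\{\nu_m(R\sqrt\lambda)\}$$
eigenvalues in $(0,\lambda]$, where $\nu_m(x)$ runs through the zeros of $\nu\mapsto J_\nu(x)$. We derive this formula from the intermediate value theorem and one contour integral. The argument $x$ stays fixed throughout, and neither zero curves nor an auxiliary operator appear. The same method gives Baur's count at the Landau levels and proves the Neumann formula for the disk which he conjectured.
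\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The exact Weyl formula and P\'olya's conjecture}

For a bounded open set $\Omega\subset\R^2$, denote by $H_0^\Omega$ the Dirichlet Laplacian and by $N(\lambda,H_0^\Omega)$ the number of its eigenvalues in $(0,\lambda]$, counted with multiplicity. By Weyl's law \cite{Weyl} this number is asymptotic to $\frac{|\Omega|}{4\pi}\lambda$, and P\'olya's conjecture asserts that it never exceeds $\frac{|\Omega|}{4\pi}\lambda$. P\'olya \cite{Polya} settled the case of tiling domains, and Filonov, Levitin, Polterovich and Sher \cite{FLPS} that of the disk. A recent preprint of Tang and Wang \cite{TangWang} treats all bounded simply connected domains.

For the disk $D_R$ of radius $R$, Baur \cite[Theorem~1.1]{Baur} found an exact expression for the difference between the two quantities. It involves the zeros of the Bessel function $J_\nu(x)$ with respect to $\nu$. We state his theorem together with the properties of these zeros which accompany it, since all of them are proved below. Here $\lfloor s\rfloor$ and $\{s\}=s-\lfloor s\rfloor$ are the integer part and the fractional part of $s\in\R$.

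\begin{theorem}[Baur's exact Weyl formula]\label{thm:weyl}
Let $R>0$, $\lambda>0$ and $x=R\sqrt\lambda$. The zeros of the entire function $\nu\mapsto J_\nu(x)$ are real and simple. They form an infinite sequence $\nu_1(x)>\nu_2(x)>\dots$ with $\nu_m(x)>-m$ and $\nu_m(x)+m\to0$, and
\begin{equation}\label{eq:weyl}
N(\lambda,H_0^{D_R})=\sum_{m=1}^{\infty}\bigl(\lfloor\nu_m(x)\rfloor+m\bigr)
=\frac{|D_R|}{4\pi}\lambda-\sum_{m=1}^{\infty}\{\nu_m(x)\}.
\end{equation}
The first series terminates and the second is convergent.
\end{theorem}

\begin{corollary}[P\'olya's inequality for the disk \cite{FLPS}]\label{cor:polya}
For all $R>0$ and $\lambda>0$ one has $N(\lambda,H_0^{D_R})<\frac{|D_R|}{4\pi}\lambda$.
\end{corollary}

Two proofs of Theorem~\ref{thm:weyl} are given in \cite{Baur}. Both let $x$ vary, show that each $\nu_m$ is an increasing bijection from $(0,\infty)$ onto $(-m,\infty)$, and count its passages through the integers. The first builds zero curves for Laguerre polynomials, transfers them to Bessel functions by Hurwitz's theorem, and sums the zeros by a contour integral. The second and shorter one \cite[Remark~4.5]{Baur} identifies the zeros with the eigenvalues of an unbounded Jacobi operator, compare \cite{StampachStovicek}. It then uses the min-max principle, a Wronskian formula for $\frac{\dd}{\dd x}\nu_m$, the completeness of the eigenvectors and an integration in $x$. We know of no other proof. The extension to Jordan domains in \cite{BaurJordan} takes \eqref{eq:weyl} as an input.

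Our starting point is that the motion of the zeros is not needed, because their integer parts can be read off from signs at a single value of $x$. The relation $J_{-l}=(-1)^lJ_l$ gives
\begin{equation}\label{eq:pair}
J_{-l-1}(x)\,J_{-l}(x)=-J_l(x)\,J_{l+1}(x),\qquad l=0,1,2,\dots.
\end{equation}
Hence one of the two mirror intervals $[l,l+1]$ and $[-l-1,-l]$ contains a zero of $\nu\mapsto J_\nu(x)$. Taking $l<M$ produces $M$ zeros, and for large $M$ the argument principle leaves room for no others in $|\nu|<M+\frac12$. This one observation shows that the zeros are real and simple and determines their integer parts. The first identity in \eqref{eq:weyl} is then a summation by parts.

What is new is the pairing of intervals in Lemma~\ref{lem:pair} and its use in place of the zero curves. The contour integral in Lemma~\ref{lem:circle} is Baur's \cite[Lemma~4.2]{Baur}. We prove it in full, which takes a few lines since no uniformity in $x$ is required. Reality and simplicity of the zeros were first shown by Coulomb \cite{Coulomb}. Matching sign changes against a count of complex zeros is a classical device, and so is reading the number of zeros of $J_l$ from the signs of $J_l,J_{l+1},\dots$, as in a Sturm sequence.

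\subsection{Further results}

The method also gives a short proof of the second main result of \cite{Baur}, the eigenvalue count at the Landau levels, see Theorem~\ref{thm:landau}. Moreover, it applies to Neumann boundary conditions. There the zero curves fail to be monotone, and the analogue of \eqref{eq:weyl} was left as \cite[Conjecture~6.3]{Baur}. We prove it in Theorem~\ref{thm:neumann}. The magnetic Neumann problem is not considered here.

\subsection{Organization of the paper and notation}

Section~\ref{sec:bessel} contains the two lemmas, and Section~\ref{sec:weyl} deduces Theorem~\ref{thm:weyl} and Corollary~\ref{cor:polya} from them. The further results are in Section~\ref{sec:extensions}, on which nothing else depends. No result of \cite{Baur} is assumed. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $(c)_k=c(c+1)\cdots(c+k-1)$.

\section{Locating and summing the zeros}\label{sec:bessel}

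Fix $x>0$ and put $t=x^2/4$. The function
\begin{equation}\label{eq:series}
J_\nu(x)=\Bigl(\frac x2\Bigr)^{\nu}\sum_{k=0}^\infty\frac{(-t)^k}{k!\,\Gamma(\nu+k+1)}
\end{equation}
is entire in $\nu$ and real for real $\nu$. For $l\in\N_0$, the positive zeros $j_{l,1}<j_{l,2}<\dots$ of $J_l$ are simple, and
\begin{equation}\label{eq:interlace}
j_{l,1}<j_{l+1,1}<j_{l,2}<j_{l+1,2}<\dots.
\end{equation}
This textbook fact is Rolle's theorem applied to $(s^{-l}J_l(s))'=-s^{-l}J_{l+1}(s)$ and $(s^{l+1}J_{l+1}(s))'=s^{l+1}J_l(s)$, see \cite[\S\S15.21, 15.22]{Watson}. Define
\[
n_l:=\#\{k\in\N:j_{l,k}\le x\},\qquad l\in\N_0 .
\]
By \eqref{eq:interlace}, $n_l-n_{l+1}\in\{0,1\}$. Since $J_l$ is positive on $(0,j_{l,1})$ and changes sign at each positive zero,
\begin{equation}\label{eq:sign}
(-1)^{n_l}J_l(x)\ge0 .
\end{equation}
Finally, $n_l=0$ for $l\ge t$, because the series of $J_l$ then alternates with strictly decreasing terms on all of $(0,x]$.

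\begin{lemma}\label{lem:pair}
For every $l\in\N_0$ the function $\nu\mapsto J_\nu(x)$ has a zero
\[
z_l\in\begin{cases}[l,l+1)&\text{if }n_l-n_{l+1}=1,\\ [-l-1,-l)&\text{if }n_l-n_{l+1}=0.\end{cases}
\]
In particular, the numbers $z_l$ are distinct, and
\begin{equation}\label{eq:floor}
\lfloor z_l\rfloor+l+1=(2l+1)(n_l-n_{l+1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $k=n_l$. If $n_{l+1}=k-1$, then $j_{l,k}\le x<j_{l+1,k}$. Thus $J_{l+1}(x)\ne0$ by \eqref{eq:interlace}, and $J_l(x)J_{l+1}(x)\le0$ by \eqref{eq:sign}. The intermediate value theorem gives a zero in $[l,l+1)$.

If $n_{l+1}=k$, then $j_{l+1,k}\le x<j_{l,k+1}$, where $j_{l+1,0}:=0$. Thus $J_{-l}(x)=\pm J_l(x)\ne0$ by \eqref{eq:interlace}, and $J_{-l-1}(x)J_{-l}(x)\le0$ by \eqref{eq:sign} and \eqref{eq:pair}. This gives a zero in $[-l-1,-l)$.
\end{proof}

\begin{lemma}\label{lem:circle}
For all large $M\in\N$ the function $\nu\mapsto J_\nu(x)$ has exactly $M$ zeros in the disk $|\nu|<M+\frac12$, counted with multiplicity. Their sum is $t-\sum_{m=1}^Mm+O(M^{-1})$.
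\end{lemma}

\begin{proof}
Consider
\[
G(\nu):=\Gamma(\nu+1)\Bigl(\frac x2\Bigr)^{-\nu}J_\nu(x)=1-\frac{t}{\nu+1}+\sum_{k=2}^\infty\frac{(-t)^k}{k!\,(\nu+1)_k}
\]
on the circle $C_M=\{|\nu|=M+\frac12\}$. This circle has distance $\frac12$ from $\Z$, so $|(\nu+1)_k|\ge2^{-k}|\nu+1||\nu+2|$ for $k\ge2$, and the last sum has modulus at most $e^{2t}/(|\nu+1||\nu+2|)$. Hence $G(\nu)=1-t/\nu+O(M^{-2})$ uniformly on $C_M$. For large $M$ the principal logarithm of $G$ is therefore holomorphic near $C_M$, and
\[
\log G(\nu)=-\frac t\nu+O(M^{-2}),\qquad\nu\in C_M .
\]
The poles of $\Gamma(\nu+1)$ inside $C_M$ are $-1,\dots,-M$, and they are simple. Let $z$ run through the zeros of $\nu\mapsto J_\nu(x)$ inside $C_M$, with multiplicity. For any polynomial $h$, the argument principle and an integration by parts give
\[
\sum_zh(z)-\sum_{m=1}^Mh(-m)=\frac1{2\pi i}\oint_{C_M}h\,\frac{G'}{G}\,\dd\nu=-\frac1{2\pi i}\oint_{C_M}h'\log G\,\dd\nu .
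\]
The right-hand side is $0$ for $h(\nu)=1$, and it is $t+O(M^{-1})$ for $h(\nu)=\nu$.
\end{proof}

\section{The eigenvalue count and P\'olya's inequality}\label{sec:weyl}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
\emph{Step 1: The zeros.} The $M$ distinct zeros $z_0,\dots,z_{M-1}$ lie in $[-M,M)$. For large $M$, Lemma~\ref{lem:circle} shows that they are simple and that there are no others in $|\nu|<M+\frac12$. Thus the $z_l$ are all the zeros of $\nu\mapsto J_\nu(x)$. Since $z_l\in[-l-1,-l)$ for $l\ge t$, the decreasing arrangement $\nu_1>\nu_2>\dots$ arises from $z_0,z_1,\dots$ by permuting finitely many terms. In particular, $\lfloor\nu_m\rfloor=-m$ for large $m$.

For every $m$ we have $\nu_m\ge-m$, because $z_0,\dots,z_{m-1}\in[-m,m)$. If $\nu_m=-m$, then $J_m(x)=\pm J_{-m}(x)=0$, and $z_0,\dots,z_{m-1},m$ would be $m+1$ distinct zeros in $[\nu_m,\infty)$, which is impossible. Hence $\nu_m>-m$.

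\emph{Step 2: The count.} Separation of variables lists the eigenvalues of $H_0^{D_R}$ as $j_{|l|,k}^2/R^2$, $(l,k)\in\Z\times\N$. For large $M$, \eqref{eq:floor} and summation by parts therefore give
\begin{align*}
\sum_{m=1}^M\bigl(\lfloor\nu_m\rfloor+m\bigr)&=\sum_{l=0}^{M-1}\bigl(\lfloor z_l\rfloor+l+1\bigr)=\sum_{l=0}^{M-1}(2l+1)(n_l-n_{l+1})\\
&=n_0+2\sum_{l=1}^\infty n_l=N(\lambda,H_0^{D_R}).
\end{align*}
This is the first identity in \eqref{eq:weyl}. On the other hand, by Lemma~\ref{lem:circle},
\[
\sum_{m=1}^M(\nu_m+m)\longrightarrow t=\frac{|D_R|}{4\pi}\lambda,\qquad M\to\infty .
\]
In particular $\nu_m+m\to0$. Subtracting the two displays shows that $\sum_m\{\nu_m\}$ converges to $t-N(\lambda,H_0^{D_R})$, which is the second identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polya}]
The fractional parts in \eqref{eq:weyl} are non-negative, and $\{\nu_m\}=\nu_m+m>0$ for large $m$.
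\end{proof}

\begin{remark}
For $x=6$ one has $(n_0,n_1,n_2,n_3,\dots)=(2,1,1,0,\dots)$. The zeros $z_0,z_1,z_2,z_3,\dots$ thus have integer parts $0,-2,2,-4,-5,\dots$. There are $1+5=6$ eigenvalues, and the fractional parts of the zeros add up to $9-6=3$.
\end{remark}

\section{Extensions}\label{sec:extensions}

\subsection{The count at the Landau levels}

For $B>0$ let $H_B^{D_R}$ be the Dirichlet realization of $(-i\nabla+A)^2$ on $D_R$, where $A=\frac B2(-x_2,x_1)$. Let $N(\lambda,H_B^{D_R})$ count its eigenvalues in $(0,\lambda]$, and put $\phi=BR^2/2$. The Laguerre polynomials are given by
\begin{equation}\label{eq:laguerre}
j!\,L_j^{(\alpha)}(s)=\sum_{i=0}^j\binom ji(\alpha+i+1)_{j-i}(-s)^i .
\end{equation}
They have degree $j$ in $\alpha$, so the degree and Vieta's formula replace Lemma~\ref{lem:circle}. This use of Vieta's formula and the reduction \eqref{eq:sturm} are from \cite{Baur}. Step~2 below takes the place of the zero curves constructed there.

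\begin{theorem}[{Baur \cite[Theorem~1.3]{Baur}}]\label{thm:landau}
For $j\in\N$ the polynomial $\alpha\mapsto L_j^{(\alpha)}(\phi)$ has $j$ real zeros $\alpha_1>\dots>\alpha_j$. They satisfy $\alpha_m>-m$, and
\[
N((2j+1)B,H_B^{D_R})=\sum_{m=1}^j\bigl(\lfloor\alpha_m\rfloor+m\bigr)=j\phi-\sum_{m=1}^j\{\alpha_m\}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction.} On functions $u(r)e^{-ia\theta}$, $a\in\Z$, the operator acts as $-u''-u'/r+(Br/2-a/r)^2u$. For $a<-j$ the potential is at least $2|a|B>(2j+1)B$, so these $a$ do not contribute. For $a\ge-j$, Laguerre's equation shows that $r^ae^{-Br^2/4}L_j^{(a)}(Br^2/2)$ is a solution with energy $(2j+1)B$. By \eqref{eq:laguerre} it is $O(r^{|a|})$, hence regular, at the origin. By Sturm's oscillation theorem, its number of zeros in $(0,R]$ is the number of radial eigenvalues not exceeding $(2j+1)B$. Thus
\begin{equation}\label{eq:sturm}
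N((2j+1)B,H_B^{D_R})=\sum_{a\ge-j}\#\{s\in(0,\phi]:L_j^{(a)}(s)=0\}.
\end{equation}

\emph{Step 2: Sign changes.} The functions $f_a(s)=e^{-s}L_j^{(a)}(s)$ vanish at $+\infty$, and \eqref{eq:laguerre} gives $f_{-j}(s)=e^{-s}(-s)^j/j!$ and $f_{a+1}=-f_a'$. By Rolle's theorem and induction on $a\ge-j$,
\[
j!\,L_j^{(a)}(s)=\prod_{m=1}^j(s_{a,m}-s),\qquad 0\le s_{a,1}\le\dots\le s_{a,j}<s_{a,j+1}:=\infty,
\]
where $s_{a,m}=0$ for $a\le-m$, and $s_{a,m}<s_{a+1,m}<s_{a,m+1}$ for $a\ge-m$. For large $a$, \eqref{eq:laguerre} shows that $L_j^{(a)}>0$ on $[0,\phi]$. Hence for each $m\le j$ there is a largest integer $a_m\ge-m$ with $s_{a_m,m}\le\phi$, and \eqref{eq:sturm} equals $\sum_m(a_m+m)$.

For $a=a_m$ we have $s_{a,m}\le\phi<s_{a+1,m}<s_{a,m+1}$, so that $a_{m+1}<a_m$ if $m<j$. If $m\ge2$, then $s_{a+1,m-1}<\phi$, since this number is either $0$ or smaller than $s_{a,m}$. Consequently,
\[
(-1)^mL_j^{(a_m)}(\phi)\ge0>(-1)^mL_j^{(a_m+1)}(\phi),
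\]
and the first inequality is strict if $a_m=-m$. Each of the $j$ disjoint intervals $[a_m,a_m+1)$ thus contains a zero $\alpha_m>-m$. These are all the zeros, and the first identity follows.

\emph{Step 3: The sum.} By \eqref{eq:laguerre}, $j!\,L_j^{(\alpha)}(\phi)=\alpha^j+\bigl(\frac{j(j+1)}2-j\phi\bigr)\alpha^{j-1}+\dots$. Hence $\sum_m(\alpha_m+m)=j\phi$, which gives the second identity.
\end{proof}

\subsection{The Neumann formula}

Let $\tilde H_0^{D_R}$ be the Neumann Laplacian on $D_R$, and let $N_<(\mu,\tilde H_0^{D_R})$ count its eigenvalues in $[0,\mu)$. We write $J_\nu'$ for the derivative with respect to the argument, and $\lceil s\rceil=s+\{-s\}$. The following is \cite[Conjecture~6.3]{Baur}.

\begin{theorem}[Exact Weyl formula for the Neumann disk]\label{thm:neumann}
Let $R>0$, $\mu>0$ and $x=R\sqrt\mu$. The zeros of $\nu\mapsto J_\nu'(x)$ are real and simple. They form an infinite sequence $\tilde\nu_1>\tilde\nu_2>\dots$ with $\tilde\nu_m>-m$, and
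\[
N_<(\mu,\tilde H_0^{D_R})=\sum_{m=1}^\infty\bigl(\lceil\tilde\nu_m\rceil+m-1\bigr)=\frac{|D_R|}{4\pi}\mu+\sum_{m=1}^\infty\{-\tilde\nu_m\}.
\]
The first series terminates and the second is convergent.
\end{theorem}

For $l\in\N_0$ let $j'_{l,1}<j'_{l,2}<\dots$ be the positive zeros of $J_l'$, with the usual exception that $j'_{0,1}=0$ is included. The Neumann eigenvalues are $(j'_{|l|,k})^2/R^2$, $(l,k)\in\Z\times\N$. We use that the positive zeros of $J_l'$ are simple, that $j'_{l,1}\ge l$, and that
\begin{equation}\label{eq:interlaceN}
j'_{l,1}<j'_{l+1,1}<j'_{l,2}<j'_{l+1,2}<\dots,
\end{equation}
see \cite{LiuZou} and \cite[Section~1, Theorem~1.1]{PalmaiApagyi}.

\begin{proof}
\emph{Step 1: Sign changes.} Let $\tilde n_l=\#\{k:j'_{l,k}<x\}$. Then $\tilde n_l-\tilde n_{l+1}\in\{0,1\}$, $\tilde n_l=0$ for $l\ge x$, and $(-1)^{\tilde n_l}J_l'(x)\ge0$. The last inequality also holds for $l=0$, as $J_0'=-J_1$. Put $k=\tilde n_l$.

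If $\tilde n_{l+1}=k-1$, then $j'_{l,k}<x\le j'_{l+1,k}$. Thus $J_l'(x)\ne0$ by \eqref{eq:interlaceN}, and $J_l'(x)J_{l+1}'(x)\le0$, so there is a zero $\tilde z_l\in(l,l+1]$. If $\tilde n_{l+1}=k$, then $j'_{l+1,k}<x\le j'_{l,k+1}$, where $j'_{l+1,0}:=0$. Thus $J_{l+1}'(x)\ne0$ and $J_l'(x)J_{l+1}'(x)\ge0$, and $J_{-l}'=(-1)^lJ_l'$ gives a zero $\tilde z_l\in(-l-1,-l]$. In both cases
\begin{equation}\label{eq:ceil}
\lceil\tilde z_l\rceil+l=(2l+1)(\tilde n_l-\tilde n_{l+1}).
\end{equation}

\emph{Step 2: The contour integral.} Let $t=x^2/4$. By \eqref{eq:series} and the bound on $(\nu+1)_k$ in the proof of Lemma~\ref{lem:circle},
\[
\tilde G(\nu):=\Gamma(\nu)\Bigl(\frac x2\Bigr)^{-\nu}xJ_\nu'(x)=\sum_{k=0}^\infty\Bigl(1+\frac{2k}\nu\Bigr)\frac{(-t)^k}{k!\,(\nu+1)_k}=1-\frac t\nu+O(M^{-2})
\]
on $C_M$. The rest of that proof applies with the poles $0,-1,\dots,-M$ of $\Gamma(\nu)$. For large $M$ there are thus exactly $M+1$ zeros of $\nu\mapsto J_\nu'(x)$ inside $C_M$, counted with multiplicity, and their sum is $t-\sum_{l=0}^Ml+O(M^{-1})$.

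Moreover, $\tilde G(-l-\frac12)>0$ for large $l$. Then $J'_{-l-1/2}(x)$ has the sign $(-1)^{l+1}$ of $\Gamma(-l-\frac12)$, while $(-1)^lJ'_{-l}(x)=J_l'(x)>0$. We may therefore choose $\tilde z_l\in(-l-\frac12,-l)$ for all large $l$.

\emph{Step 3: The count.} For large $M$ the distinct zeros $\tilde z_0,\dots,\tilde z_M$ now lie inside $C_M$. Hence the $\tilde z_l$ are all the zeros, they are simple, and $\sum_{l\ge0}(\tilde z_l+l)=t$. Summation by parts in \eqref{eq:ceil} gives
\[
\sum_{l=0}^\infty\bigl(\lceil\tilde z_l\rceil+l\bigr)=\tilde n_0+2\sum_{l=1}^\infty\tilde n_l=N_<(\mu,\tilde H_0^{D_R}).
\]
The decreasing arrangement $\tilde\nu_1,\tilde\nu_2,\dots$ permutes only finitely many of the $\tilde z_l$. This proves the first identity, and the second follows by subtraction. Finally, $\tilde\nu_m>-m$ because $\tilde z_0,\dots,\tilde z_{m-1}>-m$.
\end{proof}

\begin{remark}
Since $\{-\tilde z_l\}>0$ for large $l$, we obtain $N_<(\mu,\tilde H_0^{D_R})>\frac{|D_R|}{4\pi}\mu$ for all $\mu>0$. P\'olya's Neumann inequality for the disk was first proved in \cite{FLPS}, with a computer-assisted step which was later removed in \cite{Li}. For simply connected Lipschitz domains see \cite{TangWangN}.
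\end{remark}

\begin{thebibliography}{99}

\bibitem{Baur} M.~Baur, \emph{Exact eigenvalue counts for the disk}, arXiv:2611.38739 (2026).

\bibitem{BaurJordan} M.~Baur, \emph{Exact Weyl formula for rectifiable Jordan domains}, arXiv:2612.01944 (2026).

\bibitem{Coulomb} J.~Coulomb, \emph{Sur les z\'eros des fonctions de Bessel consid\'er\'ees comme fonction de l'ordre}, Bull. Sci. Math. \textbf{60} (1936), 297--302.

\bibitem{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, \emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. \textbf{234} (2023), 129--169.

\bibitem{Li} Y.~Li, \emph{P\'olya's conjecture for the Neumann eigenvalues on Euclidean balls}, arXiv:2607.25958 (2026).

\bibitem{LiuZou} H.~Y.~Liu and J.~Zou, \emph{Zeros of the Bessel and spherical Bessel functions and their applications for uniqueness in inverse acoustic obstacle scattering}, IMA J. Appl. Math. \textbf{72} (2007), 817--831.

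\bibitem{PalmaiApagyi} T.~P\'almai and B.~Apagyi, \emph{Interlacing of positive real zeros of Bessel functions}, J. Math. Anal. Appl. \textbf{375} (2011), 320--322; arXiv:1002.0976.

\bibitem{Polya} G.~P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 419--433.

\bibitem{StampachStovicek} F.~\v{S}tampach and P.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{The characteristic function for Jacobi matrices with applications}, Linear Algebra Appl. \textbf{438} (2013), 4130--4155.

\bibitem{TangWang} Q.~Tang and Z.~Wang, \emph{Strict Dirichlet P\'olya inequality for simply connected planar domains}, arXiv:2610.13139 (2026).

\bibitem{TangWangN} Q.~Tang and Z.~Wang, \emph{Strict Neumann P\'olya inequality for simply connected planar Lipschitz domains}, arXiv:2612.14211 (2026).

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

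\bibitem{Weyl} H.~Weyl, \emph{Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen}, Math. Ann. \textbf{71} (1912), 441--479.

\end{thebibliography}

\end{document}
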